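\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}
\title{Two-pass Low-rank Approximation in Optimal Memory\\ via Sketching the Sampled Core}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the task of finding, for an $n\times d$ matrix $M$ with $n\ge d$, a rank-$r$ approximation with spectral error at most $\|M-M_r\|+\eps\|M-M_r\|_F$. Bhojanapalli, Jain and Sanghavi did this in two passes and input sparsity time, storing $\tO(nr^3\kappa^2/\eps^2)$ entries, where $\kappa=\sigma_1/\sigma_r$. Later sketching methods need $\tO(nr+n/\eps^2)$ memory. We give a two-pass algorithm with memory
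\[
\tO\bigl(nr+\min\{n,\eps^{-2}\}\cdot\min\{d,\eps^{-2}\}\bigr)\ \le\ \tO(nr+\eps^{-4}).
\]
It makes no assumption on $M$, and the leading term of its running time is $O(\nnz(M)\log n)$. Thus the memory is essentially the size of the output for all $\eps\ge (nr)^{-1/4}$.

We prove that this memory is optimal up to logarithmic factors, for all $n\ge d\ge 2r$ and all $\eps\le 1$, among algorithms making any constant number of passes. We also prove that with one pass the optimal memory is $\widetilde\Theta(nr+n\min\{d,\eps^{-2}\})$, so the second pass is necessary.
\end{abstract}

\section{Introduction}

When a matrix is too large to store, a low-rank approximation has to be computed from a few passes over its entries. Bhojanapalli, Jain and Sanghavi \cite{BJS} studied this problem with the spectral norm guarantee
\begin{equation}\label{eq:goal}
\mathrm{rank}(\hM)\le r,\qquad \|M-\hM\|\le\|M-M_r\|+\eps\|M-M_r\|_F,
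\end{equation}
where $M_r$ is the best rank-$r$ approximation. Their algorithm, LELA, computes sampling probabilities in one pass and collects $m$ entries in a second. Their main theorem gives \eqref{eq:goal}, up to an additive $\zeta$, with $m=O(nr^3\kappa^2\eps^{-2}\log n\log^2(\|M\|/\zeta))$. The memory is of order $m$ and the time is $O(\nnz(M)+mr^2)$. Subsequent work on sketching removes $\kappa$ and reduces the memory to $\tO(n(r+\eps^{-2}))$. These methods all keep at least $\eps^{-2}$ numbers per row, although the answer has only $r$ numbers per row.

We show that the product $n\eps^{-2}$ can be avoided. Our second pass reads a sample of rows and columns, but never stores it. Each sampled entry is immediately multiplied by known coefficients and added to the output factors. The coefficients depend only on the small \emph{core} where the sampled rows and columns meet. The difficulty is that the core must be learned during the first pass, before the sample is known. We overcome it with a sketch from which a submatrix, named after the pass, can be recovered in spectral norm.

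{\bf Our contributions} are the following.
\begin{itemize}
\item {\bf A two-pass algorithm:} We obtain \eqref{eq:goal} with $\tO(\cS)$ words of memory, where
\begin{equation}\label{eq:S}
\cS=nr+\min\{n,\eps^{-2}\}\cdot\min\{d,\eps^{-2}\}
\end{equation}
(Theorem~\ref{thm:main}). The second pass uses $\tO(n(r+\eps^{-2}))$ entries, and neither $\kappa$ nor $\zeta$ appears. For example, if $n=d$, $r=O(1)$ and $\eps=n^{-1/4}$, the memory drops from about $n^{3/2}$ to $\tO(n)$.

\item {\bf Optimality for every shape and accuracy:} Every $p$-pass algorithm for \eqref{eq:goal} needs $c^p\cS$ bits, for an absolute constant $c>0$ (Theorem~\ref{thm:lower}). The algorithm may be nonlinear and may take unlimited time.

\item {\bf Separation from one pass:} With one pass, $\Omega(nr+n\min\{d,\eps^{-2}\})$ bits are needed. Standard sketches match this up to logarithms.
\end{itemize}

We claim optimality for memory and passes, not for time. Our time bound has a factor $\log n$ on $\nnz(M)$ that \cite{BJS} does not have. It also has a term $r\eps^{-9/2}$, which is at most $nr\eps^{-2}$ when $\eps\ge n^{-2/5}$.

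{\bf Notation}: Throughout, $M\in\R^{n\times d}$, $n\ge d\ge2r$, $0<\eps\le1$ and $\Delta=\|M-M_r\|_F$. We write $A^i$ for row $i$ of $A$, $\|A\|$ for its spectral norm and $\|A\|_\infty$ for its largest absolute entry. Both $a\lesssim b$ and $a=\tO(b)$ mean $a\le C(\log n)^Cb$ for a constant $C$. \emph{With good probability} means with probability at least $1-\gamma$ for any prescribed constant $\gamma>0$, on which hidden constants may depend.

A pass lists the nonzero entries of $M$ in an arbitrary order. The output must be determined by the final memory contents. Upper bounds count words and exact arithmetic operations, as in \cite{BJS}. Lower bounds count bits, allow free random bits, and hold for inputs whose entries have $O(\log n)$ bits.

\section{Related results}

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Method & Passes & Memory & Computation time\\ \hline
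{\bf Theorem~\ref{thm:main}} & 2 & $nr+\eps^{-4}$ & $\nnz+nr^2+r\min\{\nnz,n\eps^{-2}\}+r\eps^{-9/2}$\\ \hline
LELA \cite{BJS} & 2 & $nr^3\kappa^2\eps^{-2}$ & $\nnz+nr^5\kappa^2\eps^{-2}$\\ \hline
Sketch and truncate & 1 & $nr+n\eps^{-2}$ & $\nnz+n(r+\eps^{-2})^2$\\ \hline
Block Krylov \cite{MM} & $\eps^{-1/2}\log n$ & $nr\eps^{-1/2}$ & $r\eps^{-1/2}\nnz+nr^2\eps^{-1}$\\ \hline
{\bf Theorem~\ref{thm:lower}} & $O(1)$ & $\Omega(nr+\eps^{-4})$ & any\\ \hline
{\bf Theorem~\ref{thm:lower}} & 1 & $\Omega(nr+n\eps^{-2})$ & any\\ \hline
\end{tabular}
\caption{Resources for \eqref{eq:goal} when $\eps^{-2}\le d$. Memory and time bounds omit logarithms and use classical matrix multiplication.}
\label{table:1}
\end{table}

\noindent{\bf Low rank approximation:} Sketching and column sampling give rank-$k$ approximations with squared spectral error $O(\sigma_{k+1}^2+\|M-M_k\|_F^2/k)$ \cite{HMT,CNW,CMM}. Taking $k=r+O(\eps^{-2})$ and truncating gives \eqref{eq:goal}, and the reconstruction methods of \cite{CW09,TYUC} allow this in one pass. To our knowledge, the resulting $\tO(n(r+\eps^{-2}))$ was the best memory bound for any constant number of passes. Krylov iteration \cite{MM} gives a stronger error bound, but uses a growing number of passes. Chenakkod and Derezi\'nski \cite{CD} reduce running time by iterating on a stored one-sided sketch. Xu and Yuan \cite{XY} study recovery of $M_r$ from stored entrywise samples. See Table~\ref{table:1}.\\

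\noindent{\bf Two-sided sketches:} The closest algorithm is that of Boutsidis, Woodruff and Zhong \cite{BWZ}. It obtains relative \emph{Frobenius} error in two passes with $O(nr)+\mathrm{poly}(r/\eps)$ words, using dense sketches. We follow their outline of finding a small core first and the factors afterwards. Following Andoni and Nguyen \cite{AN}, Swartworth and Woodruff \cite{SW} estimate eigen\emph{values} to within $\eps\|M\|_F$ from a dense Gaussian sketch of size $O(\eps^{-4})$. We use their observation that smaller eigenvalues tolerate larger relative distortion. The additive embeddings below have the form given by the matrix deviation inequality for dense sketches \cite{LMPV}.\\

\noindent{\bf Sampling in a stream:} Sampling rows and then columns by squared length goes back to \cite{FKV}. Rescaling by uniform random variables before the probabilities are known is precision sampling \cite{AKO}. It was applied to the rows of a residual in \cite{MRWZ}. The convolution sketch that we use, with its entrywise error bound, is due to Pagh \cite{Pagh}. What we add is spectral norm recovery of a submatrix.\\

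\noindent{\bf Lower bounds:} Price and Xun \cite{PX} prove one-pass lower bounds for the top eigenvector. Kacham and Woodruff \cite{KW} treat several rounds of adaptive linear measurements. Our multi-pass argument uses the interactive data processing inequality of Hadar, Liu, Polyanskiy and Shayevitz \cite{HLPS}. Our one-pass argument is a variant of the augmented indexing method used in \cite{CW09}.

\section{Low-rank Approximation in Two Passes}\label{sec:alg}

This section presents the algorithm and its guarantee. Put
\[
K=\lceil C_\star(r+\eps^{-2})(\log n)^{C_\star}\rceil
\]
for a large constant $C_\star$. Algorithm~\ref{alg:1} covers the main case $K<d$, and the other cases are described after the theorem. There are three stages.\\

{\em Sampling:} A crude approximation $L$ of rank $\tO(r)$ absorbs the large singular values. We sample rows and columns according to the leverage scores of $L$ and the norms of $R=M-L$. Sampling distorts $L$, which may be arbitrarily large, so we correct the sampling matrix to be an exact isometry on the range of $L$. For a matrix $P$ of full column rank with polar decomposition $P=O\Lambda$, where $O^TO=I$, the correction is
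\[
\Gamma(P)=(I-OO^T)+O\Lambda^{-1}O^T,\qquad\text{so that}\quad \Gamma(P)P=O.
\]

{\em Sketching the core:} Row $i$ is sampled if a uniform variable $u_i$, drawn in advance, falls below its score. The eventual weight of a sampled row is at most $u_i^{-1/2}$. So we sketch $M$ with these larger weights, and shrink the recovered submatrix afterwards.\\

{\em Forming the factors:} The leading singular vectors of the core specify at most $r$ combinations of the sampled columns and of the sampled rows. The second pass accumulates them.

\begin{algorithm}[t]
\caption{Low-rank approximation from a sketched core ($K<d$)}\label{alg:1}
\begin{algorithmic}[1]
\STATE Draw $u_i,v_j$ independently and uniformly from $(0,1]$. Set $D_u=\diag(u_i^{-1/2})$, $D_v=\diag(v_j^{-1/2})$.
\STATE {\bf First pass.} With independent randomness, form the sketch of Lemma~\ref{lem:init} for $M$, the norm sketches of Lemma~\ref{lem:tools}(a) for $M$ and $(D_uM)^T$, and the sketch of Lemma~\ref{lem:recover} for $D_uMD_v$ with $m=2K$.
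\STATE Compute $L,U,V$ by Lemma~\ref{lem:init}, and let $R=M-L$. Subtract the contribution of $L$ from the other sketches. Obtain $a_i\in[1,2]\cdot\|R^i\|^2$ and $b_j\in[1,2]\cdot\|D_uRe_j\|^2$. If all $a_i=0$, output $L_r$.
\STATE With $k$ the number of columns of $U$ and $V$, set
\[
\alpha_i=\frac K2\Bigl(\frac{a_i}{\sum_{l}a_{l}}+\frac{\|U^i\|^2}{k}\Bigr),\qquad
\beta_j=\frac K2\Bigl(\frac{b_j}{\sum_{l}b_{l}}+\frac{\|V^j\|^2}{k}\Bigr),
\]
and $\lambda=10^{-4}\eps\bigl(\|L-L_r\|_F+(\sum_ia_i)^{1/2}\bigr)$.
\STATE Let $\cI=\{i:u_i\le\alpha_i\}$ and $\cJ=\{j:v_j\le\beta_j\}$. Let $S$ have rows $e_i^T/\sqrt{\min\{1,\alpha_i\}}$, $i\in\cI$, and let $T$ have rows $e_j^T/\sqrt{\min\{1,\beta_j\}}$, $j\in\cJ$. Put $\Phi=\Gamma(SU)S$ and $\Psi=\Gamma(TV)T$.
\STATE Recover an estimate $\widehat A$ of $(D_uRD_v)_{\cI\cJ}$. Let $D_1,D_2$ be diagonal, with entries $\sqrt{u_i/\min\{1,\alpha_i\}}$ and $\sqrt{v_j/\min\{1,\beta_j\}}$. Set $\hH=\Gamma(SU)\,(SLT^T+D_1\widehat AD_2)\,\Gamma(TV)$.
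\STATE Apply Lemma~\ref{lem:tools}(c) to $\hH$ with $\eta=\eps/4$, obtaining $Q$. Let $Z\Sigma W^T$ be the part of the SVD of $QQ^T\hH$ with singular values at least $\lambda$.
\STATE {\bf Second pass.} Accumulate the factors of $\hM=(M\Psi^TW)\,\Sigma^{-1}\,(Z^T\Phi M)$ and output them.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
There is a two-pass algorithm which, for every $M$, returns in factored form a matrix $\hM$ satisfying \eqref{eq:goal} with probability at least $9/10$. It uses $\tO(\cS)$ words of memory, with $\cS$ as in \eqref{eq:S}. Its second pass uses $\tO(n(r+\eps^{-2}))$ entries, at positions fixed after the first pass. Its running time is
\[
O(\nnz(M)\log n)+\tO\bigl(nr^2+r\min\{\nnz(M),n\eps^{-2}\}+r\eps^{-9/2}\bigr).
\]
\end{theorem}

\noindent{\bf The remaining cases:} If $K\ge n$, store $M$ and output $QQ^TM$, with $Q$ from Lemma~\ref{lem:tools}(c) and $\eta=\eps/4$.

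If $d\le K<n$, compress only the rows, by the following \emph{bucket selection}. In place of the sketch of Lemma~\ref{lem:recover}, keep $s=O(\log n)$ independent tables of $2K$ buckets. Each row of $M$ is added, with a random sign, to one random bucket of each table. After step 4, call row $i$ \emph{heavy} if $\alpha_i>1$. For each heavy row, select the first bucket that contains it and no other heavy row. Then select the first buckets containing no heavy row, until exactly $2K$ buckets are selected. Their contents form $SM$ for a matrix $S$ with $2K$ rows. Put $\Phi=\Gamma(SU)S$, $\Psi=I$ and $\hH=\Phi M$, and run steps 7 and 8. The output simplifies to $MWW^T$.

If a step is undefined, or if $|\cI|$ or $|\cJ|$ exceeds $2K$, the algorithm outputs $0$.

\subsection{Computation complexity}\label{sec:cost}

The crude approximation, norm sketches, hash values and output take $\tO(nr)$ words. In all three cases the core and its sketch take $\tO(\min\{n,K\}\min\{d,K\})$ words. This is $\tO(nr)$ if $r\ge\eps^{-2}$, and is within logarithmic factors of the second term of \eqref{eq:S} otherwise.

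The first pass costs $O(\log n)$ per entry. Steps 3--6 cost $\tO(nr^2+rK^2)=\tO(nr^2+r\eps^{-4})$, since $L$ and each $\Gamma-I$ have rank $\tO(r)$. If $r\ge\eps^{-2}$, step 7 uses a full SVD and costs $\tO(r^3)$. Otherwise it costs $\tO(rK^2/\sqrt\eps)=\tO(r\eps^{-9/2})$. The second pass spends $O(r)$ time on each nonzero entry among at most $4nK$ positions, and discards the other entries. This proves the resource bounds in Theorem~\ref{thm:main}.

\subsection{Proof Overview}

The error bound follows from five lemmas, proved in Appendix~\ref{app:upper}. The first is a standard sketching argument.

\begin{lemma}[Initialization]\label{lem:init}
In one pass, with $\tO(nr)$ words and time $O(\nnz(M)\log n)+\tO(nr^2)$, one can compute a factored matrix $L$ such that, with good probability,
\[
\|M-L\|\le100\Delta/\sqrt r,\qquad\|M-L\|_F\le100\Delta .
\]
One also obtains $U,V$, each with $k$ orthonormal columns, $1\le k=O(r\log n)$, whose ranges contain the column and row spaces of $L$.
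\end{lemma}

This already gives the one-pass upper bound. Apply it with $r'=r+\lceil(200/\eps)^2\rceil$ in place of $r$, or store $M$ if $2r'>d$. Then $\|M-L_r\|\le\|M-M_r\|+2\|M-L\|\le\|M-M_r\|+\eps\Delta$.

Call $S$ a \emph{$\lambda$-embedding} for $B$ if $\bigl|\|SBx\|-\|Bx\|\bigr|\le\lambda\|x\|$ for all $x$.

\begin{lemma}[Sampling]\label{lem:sample}
Let $B$ have at most $n$ rows and $3n$ columns. Suppose $\|B^i\|^2\le\nu^2\alpha_i$, where $\nu>0$ and $\sum_i\alpha_i=K\le n$. Form $S$ from the scores $\alpha_i$, either as in step 5 or by bucket selection. With good probability, $S$ is an $\tO(\nu)$-embedding for $B$.
\end{lemma}

\begin{lemma}[Correction]\label{lem:correct}
Let $U^TU=I$ and $\|R\|\le\mu$. If $S$ is a $\lambda$-embedding for $[\mu U,\ R]$ with $0<\lambda\le\mu/2$, then $\|\Gamma(SU)\|\le2$, and $\Gamma(SU)S$ is a $40\lambda$-embedding for $UA+R$ for every $A$.
\end{lemma}

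The size of $A$ plays no role here, which is why $\kappa$ disappears. The next lemma is the main technical step.

\begin{lemma}[Submatrix recovery]\label{lem:recover}
For $m\le2n$ there is a random linear sketch of $n\times d$ matrices, occupying $\tO(n+m^2)$ words, with the following property. For any fixed $A$ and any fixed sets $\cI,\cJ$ of size at most $m$, given only at decoding time, it yields $\widehat A$ such that, with good probability,
\[
\|\widehat A-A_{\cI\cJ}\|\lesssim\|A\|_F/\sqrt m .
\]
An entry update takes time $O(\log n)$. A rank-one update and the decoding each take time $\tO(n+m^2)$.
\end{lemma}

The usual entrywise error is $\|A\|_F/m$, which by itself bounds the spectral error only by $\|A\|_F$. The lemma gains a factor $\sqrt m$. Finally, we lift an approximation of the core to one of $M$, keeping the leading constant $1$.

\begin{lemma}[Reconstruction]\label{lem:lift}
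Let $\lambda>0$. Let $\Phi$ be a $\lambda$-embedding for $M$, let $\Psi$ be a $\lambda$-embedding for $[M^T,\ (\Phi M)^T]$, and let $\|\hH-\Phi M\Psi^T\|\le\lambda$. Then $\sigma_{r+1}(\hH)\le\sigma_{r+1}(M)+3\lambda$.

Suppose also that $Z,W$ have orthonormal columns and $Z^T\hH=\Sigma W^T$ with $\Sigma$ diagonal. Put $\theta=\|\hH-Z\Sigma W^T\|$. If $\Sigma\succeq\max\{\lambda,\theta/3\}I$, then
\[
\|M-M\Psi^TW\Sigma^{-1}Z^T\Phi M\|\le\theta+21\lambda .
\]
\end{lemma}

\section{Memory Lower Bounds}\label{sec:lower}

We now show that the memory in Theorem~\ref{thm:main} cannot be improved by more than logarithmic factors, and that one pass does not suffice to attain it.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds for all $n\ge d\ge2r$, $0<\eps\le1$ and $p\ge1$. A $p$-pass algorithm that achieves \eqref{eq:goal} with probability at least $2/3$, for every input and every order of the entries, uses at least $c^p\cS$ bits. If $p=1$, it uses at least $c(nr+n\min\{d,\eps^{-2}\})$ bits.
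\end{theorem}

For several passes, two players hold $m$-dimensional subspaces of $\R^N$, where $m\approx\min\{d,\eps^{-2}\}$ and $N\approx\min\{n,\eps^{-2}\}$. The subspaces hide a pair of directions with correlation $\rho\approx\sqrt{m/N}$, and any valid output reveals one of them. The next lemma says that short messages can amplify a player's knowledge of the hidden direction by a factor of only $O(N/m)$. Passing to the other player's direction loses a factor $\rho^2$. So each round gains only a constant factor.

\begin{lemma}\label{lem:subspace}
Let $m\le N$ be a multiple of $4$. Let $A$ be a uniformly random $N\times m$ matrix with orthonormal columns. Let $X$ have a uniform direction in the range of $A$ and an independent $\chi_N$-distributed length. If $\Pi$ is a discrete random variable with entropy at most $h$ nats, then for every integer $1\le k\le m/4$,
\[
I(X;\Pi)\le\frac hk+\frac{3N}m\bigl(I(X;\Pi\mid A)+k\bigr).
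\]
\end{lemma}

For one pass, the second player cancels most of the first player's data and so exposes a column of his choice. No entry may appear twice, so he cancels in expectation, using disjoint positions. The proofs are in Appendix~\ref{app:lower}.

\appendix
\section{Concentration Inequalities and Other Tools}

We collect the known results that we use. All dimensions here are $n^{O(1)}$.

\begin{lemma}[Matrix Bernstein and Chernoff \cite{Tropp}]\label{lem:conc}
Let $X_i$ be independent random matrices with $\|X_i\|\le\ell$.

(a) If $\E X_i=0$, then $\E\|\sum X_i\|^2\lesssim\|\sum\E X_iX_i^T\|+\|\sum\E X_i^TX_i\|+\ell^2$.

(b) If $X_i\succeq0$, then $\E\|\sum X_i\|\lesssim\|\sum\E X_i\|+\ell$.
\end{lemma}

For diagonal matrices these bound the largest coordinate of a sum of independent vectors.

\begin{lemma}[Decoupling; cf.\ {\cite[Section 6.1]{Ver}}]\label{lem:dec}
Let $X_i$ be independent centered random vectors, let $(\tilde X_i)$ be an independent copy, and let $f_{ij}$ be bilinear maps into a normed space. Then
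$\E\|\sum_{i\ne j}f_{ij}(X_i,X_j)\|\le4\,\E\|\sum_{i,j}f_{ij}(\tilde X_i,X_j)\|$.
\end{lemma}
\begin{proof}
For a uniformly random set $P$ of indices, Jensen's inequality bounds the left side by $4\E\|\sum_{i\in P,j\notin P}f_{ij}(\tilde X_i,X_j)\|$. This sum is the conditional expectation of the full sum given $(\tilde X_i)_{i\in P}$ and $(X_j)_{j\notin P}$. Apply Jensen's inequality again.
\end{proof}

\begin{lemma}\label{lem:tools}
(a) (Johnson--Lindenstrauss.) If $G$ is a suitably scaled Gaussian matrix with $O(\log n)$ columns, then for fixed $A$, with good probability, $\|(AG)^i\|^2\in[1,2]\cdot\|A^i\|^2$ for all $i$.

(b) (Cohen \cite{Cohen}.) There is a random matrix with $O(t\log n)$ rows and $O(\log n)$ nonzeros per column that preserves all norms in a fixed subspace of dimension at most $t$ up to a factor $1\pm\frac12$, with probability at least $1-\gamma n^{-2}$.

(c) (Musco and Musco \cite{MM}.) Given $H\in\R^{n'\times d'}$ and $\eta\in(0,1)$, one can find $Q$ with at most $r$ orthonormal columns such that, with probability at least $0.99$,
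\[
\|H-QQ^TH\|\le(1+\eta)\sigma_{r+1}(H),\qquad\sigma_r(Q^TH)^2\ge(1-\eta)\sigma_{r+1}(H)^2 .
\]
This takes time $\tO(n'd'r/\sqrt\eta)$ and $O(n'd')$ words.
\end{lemma}

The second inequality in (c) is the per-vector guarantee of \cite{MM}, since their output makes $Q^THH^TQ$ diagonal. For the stated costs, use a full SVD whenever the Krylov basis would have more than $\min\{n',d'\}$ vectors.

\begin{lemma}[Consequence of Lata\l a's inequality \cite{Lat}]\label{lem:latala}
A matrix with at most $N$ rows and columns, whose entries are independent, centered, bounded by $1$ and of variance at most $\eta\le1$, has expected norm $O(\eta^{1/4}\sqrt N)$.
\end{lemma}

\begin{lemma}[Symmetric strong data processing \cite{HLPS}]\label{lem:sdpi}
Let the pairs $(X_i,Y_i)$, $i\le N$, be independent pairs of standard Gaussians with correlation $\rho$. Let $\Pi_1,\dots,\Pi_t$ take finitely many values. Suppose $\Pi_l-(X,\Pi_{<l})-Y$ is a Markov chain for odd $l$, and $\Pi_l-(Y,\Pi_{<l})-X$ is one for even $l$. Then
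\[
\sum_{l\text{ odd}}I(\Pi_l;Y|\Pi_{<l})+\sum_{l\text{ even}}I(\Pi_l;X|\Pi_{<l})
\le\rho^2\Bigl(\sum_{l\text{ odd}}I(\Pi_l;X|\Pi_{<l})+\sum_{l\text{ even}}I(\Pi_l;Y|\Pi_{<l})\Bigr).
\]
\end{lemma}

\section{Proofs of section~\ref{sec:alg}}\label{app:upper}

We prove the five lemmas in order and then deduce the theorem.

\subsection{Initialization}

\begin{proof}[Proof of Lemma~\ref{lem:init}]
Let $\cN(E)=\|E\|+\|E\|_F/\sqrt r$, and take $\Pi$ from Lemma~\ref{lem:tools}(b) with $t\ge r$. Split the SVD of a fixed $E$ into consecutive blocks of $t$ terms. With good probability $\Pi$ embeds the column space of every block. Then $\|\Pi E\|_F\le\frac32\|E\|_F$ and
\[
\|\Pi E\|^2\le\tfrac94\sum_{b\ge0}\sigma_{bt+1}(E)^2\le\tfrac94\bigl(\|E\|^2+\|E\|_F^2/t\bigr),
\]
so $\cN(\Pi E)\le3\cN(E)$. Now fix $A$, and $Q$ with at most $t$ orthonormal columns, and put $E=(I-QQ^T)A$. With good probability $\sigma_{\min}(\Pi Q)\ge\frac12$, and
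\begin{equation}\label{eq:reg}
\cN\bigl(A-Q(\Pi Q)^+\Pi A\bigr)=\cN\bigl(E-Q(\Pi Q)^+\Pi E\bigr)\le7\cN(E).
\end{equation}

Maintain $M\Pi_1^T$ and $\Pi_2M$, where $\Pi_1$ has $t=2r$, and the independent matrix $\Pi_2$ has $t$ equal to the number of rows of $\Pi_1$. Apply \eqref{eq:reg} to $M^T$ and the top $2r$ right singular vectors of $M$. Since $\cN(M-M_{2r})\le2\Delta/\sqrt r$, some matrix with columns in the range of $M\Pi_1^T$ is within $\cN$-distance $14\Delta/\sqrt r$ of $M$. Hence an orthonormal basis $Q$ of that range has $\cN((I-QQ^T)M)\le14\Delta/\sqrt r$.

By \eqref{eq:reg} again, $L=Q(\Pi_2Q)^+\Pi_2M$ has $\cN(M-L)\le98\Delta/\sqrt r$. Its SVD takes time $\tO(nr^2)$ and gives $U,V$. If $L=0$, take arbitrary unit vectors for $U,V$.
\end{proof}

\subsection{Additive embeddings}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Fix $\tau\ge\nu$. Put $\delta=\nu/\tau\le1$ and $D=B(B^TB+\tau^2I)^{-1/2}$, with rows $d_i^T$. Then $\|D\|\le1$, $\|d_i\|^2\le\delta^2\alpha_i$ and $\|D\|_F^2\le\delta^2K$. We first show that
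\begin{equation}\label{eq:ridge}
\E\|D^T(S^TS-I)D\|\lesssim\delta .
\end{equation}

{\em Step 5 sampling.} The matrix in \eqref{eq:ridge} is $\sum_{0<\alpha_i<1}(\mathbf 1[u_i\le\alpha_i]/\alpha_i-1)d_id_i^T$. Each term has norm at most $\delta^2$, and the total variance is at most $\delta^2D^TD$. Lemma~\ref{lem:conc}(a) gives \eqref{eq:ridge}.

{\em Bucket selection.} There are fewer than $K$ heavy rows, so in each table a given heavy row avoids the others with probability at least $\frac12$. With good probability every heavy row therefore has a private bucket. The first table alone has enough buckets without heavy rows to complete the selection. Condition on such an outcome for the heavy rows; \eqref{eq:ridge} is then a conditional expectation.

The heavy columns of $S$ are distinct signed coordinate vectors. The other columns $\phi_i$, which we call light, are independent and centered, with $\E\phi_i\phi_i^T=I_{2K}/(2K)$ and $\|\phi_i\|^2\le s$. Write $SD=Y_0+Y$, where $Y=\sum_{\text{light}}\phi_id_i^T$. Then $Y_0^TY_0=\sum_{\text{heavy}}d_id_i^T$, so $\|Y_0\|\le1$, $\|Y_0\|_F\le\delta\sqrt K$, and
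\[
D^T(S^TS-I)D=Y_0^TY+Y^TY_0+\sum_{\text{light}}(\|\phi_i\|^2-1)d_id_i^T+\sum_{i\ne j\text{ light}}\langle\phi_i,\phi_j\rangle d_id_j^T .
\]
For fixed $P$, the terms of $P^TY$ have norm at most $\sqrt s\,\delta\|P\|$. The two variances are at most $\|P\|^2\|D\|_F^2/K$ and $\|P\|_F^2/K$. Hence
\begin{equation}\label{eq:PY}
\E\|P^TY\|\lesssim\delta\|P\|+\|P\|_F/\sqrt K .
\end{equation}
With $P=Y_0$, this bounds the first two terms. The third has summands of norm at most $s\delta^2$ and variance at most $s^2\delta^2$, so Lemma~\ref{lem:conc}(a) bounds it. By Lemma~\ref{lem:dec}, the fourth has expected norm at most $4\E\|\tilde Y^TY\|$, for an independent copy $\tilde Y$. Taking $P=I$ in \eqref{eq:PY} gives $\E\|\tilde Y\|\lesssim1$, and $\E\|\tilde Y\|_F^2\le\delta^2K$. Taking $P=\tilde Y$ completes the proof of \eqref{eq:ridge}.

{\em All scales.} Apply Markov's inequality to the sum of $\delta^{-1}\|D^T(S^TS-I)D\|$ over the $O(\log n)$ values $\tau=2^j\nu\le\nu\sqrt K$, $j\ge0$. With good probability each of these terms is $\tO(1)$. Let $x$ be a unit vector and $\omega=\|Bx\|\le\nu\sqrt K$. Choose $\tau$ with $\tau\le\max\{\nu,\omega\}<2\tau$. Then
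\[
\bigl|\|SBx\|^2-\omega^2\bigr|\lesssim\frac\nu\tau(\omega^2+\tau^2)\le5\nu\max\{\nu,\omega\}.
\]
If $\omega\ge\nu$, divide by $\|SBx\|+\omega$. Otherwise take square roots. In both cases $|\|SBx\|-\omega|\lesssim\nu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:correct}]
Write $SU=O\Lambda$. The eigenvalues of $\Lambda$ lie in $[\frac12,\frac32]$, so $\|\Gamma(SU)\|\le2$. For $B=[\mu U,\ R]$ we have
\[
\|B^T(S^TS-I)B\|\le\lambda(2\|B\|+\lambda)\le4\lambda\mu .
\]
Let $R_\perp=(I-UU^T)R$. Then $R_\perp=B\binom{-U^TR/\mu}{I}$, and the last factor has norm at most $\sqrt2$. So $S$ is a $2\lambda$-embedding for $R_\perp$. Since $U^TR_\perp=0$, we also get $\|U^TS^TSR_\perp\|\le6\lambda$, and hence $\|O^TSR_\perp\|\le12\lambda$.

For a unit vector $x$, write $(UA+R)x=Ua+R_\perp x$. Its image under $\Gamma(SU)S$ is
\[
Oa+(I-OO^T)SR_\perp x+O\Lambda^{-1}O^TSR_\perp x .
\]
The last term has norm at most $24\lambda$. The first two are orthogonal. The first has norm $\|a\|$, and the norm of the second is within $14\lambda$ of $\|R_\perp x\|$. So the total norm is within $38\lambda$ of $(\|a\|^2+\|R_\perp x\|^2)^{1/2}=\|(UA+R)x\|$.
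\end{proof}

\subsection{Recovering a submatrix}

\begin{proof}[Proof of Lemma~\ref{lem:recover}]
Let $w\in[m^2,2m^2]$ be a power of two, and let $*$ denote cyclic convolution on $\R^w$. Let $X_i$ ($i\le n$) and $Y_j$ ($j\le d$) be independent, uniformly random signed coordinate vectors in $\R^w$. Following \cite{Pagh}, define
\[
c(A)=\sum_{i,j}A_{ij}\,X_i*Y_j,\qquad\mathcal D(A)_{ij}=\langle X_i*Y_j,\,c(A)\rangle .
\]
We keep $O(\log n)$ independent copies of $c(A)$, and norm sketches for the rows and columns of $A$. An entry update changes one coordinate of each copy. A rank-one update takes one convolution per copy, computed by the FFT. Normalize $\|A\|_F=1$. Decoding has two stages.

{\em Removing large entries.} Add to $\cI$ every row whose estimated squared norm is at least a $1/(2m)$ fraction of the sum of the estimates. Enlarge $\cJ$ in the same way. Now $|\cI|,|\cJ|\le3m$, and every entry outside $\cI\times\cJ$ is at most $m^{-1/2}$ in absolute value. It suffices to recover the enlarged submatrix.

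The sign products belonging to different pairs $(i,j)$ are orthonormal, and two different pairs are sent to the same coordinate with probability $1/w$. Thus $\E(\mathcal D(A)_{ij}-A_{ij})^2\le1/w$. Take medians over all copies but one. With good probability this gives $A'$, supported on $\cI\times\cJ$, that is within $2/m$ of $A$ at each of these positions. Condition on this outcome. The remainder $E=A-A'$ satisfies
\begin{equation}\label{eq:E}
\|E\|_F^2\le37,\qquad\|E\|_\infty\le2m^{-1/2}.
\end{equation}

{\em A linear estimate of the remainder.} From the unused copy compute $c=c(E)=c(A)-c(A')$, and output $\widehat A=(A'+\mathcal D(E))_{\cI\cJ}$. The error at $(i,j)$ is
\[
\sum_{(i',j')\ne(i,j)}E_{i'j'}\,\langle X_i*Y_j,\ X_{i'}*Y_{j'}\rangle .
\]
The terms with $i'=i$ form a matrix whose expected squared Frobenius norm is at most $|\cJ|\|E\|_F^2/w=O(1/m)$. The same bound holds for the terms with $j'=j$. To the terms with $i'\ne i$ and $j'\ne j$, apply Lemma~\ref{lem:dec}, first in $X$ and then in $Y$. Their expected spectral norm is at most
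\[
16\,\E\|\tilde XC\tilde Y^T\|,\qquad C_{ab}=c_{a+b\bmod w},
\]
where the rows of $\tilde X$ and $\tilde Y$ are fresh random signed coordinate vectors, indexed by $\cI$ and $\cJ$.

Condition on $c$. As $|\cI|/w$ and $|\cJ|/w$ are at most $3/m$, Lemma~\ref{lem:conc}(b) gives
\begin{align*}
\E_{\tilde X}\|\tilde XC\tilde Y^T\|^2&\lesssim\|C\tilde Y^T\|^2/m+\max_a\|(C\tilde Y^T)^a\|^2,\\
\E_{\tilde Y}\|C\tilde Y^T\|^2&\lesssim\|C\|^2/m+\|c\|^2,\\
\E_{\tilde Y}\max_a\|(C\tilde Y^T)^a\|^2&\lesssim\|c\|^2/m+\|c\|_\infty^2,
\end{align*}
the last line being the diagonal case. Therefore
\begin{equation}\label{eq:three}
\E\|\tilde XC\tilde Y^T\|^2\lesssim\E\|C\|^2/m^2+\E\|c\|^2/m+\E\|c\|_\infty^2 .
\end{equation}

We bound the three terms. First, $\|C\|=\max_\chi|\hat c(\chi)|$, where $\hat c(\chi)=\sum_ac_a\chi(a)$ and $\chi$ ranges over the $w$ characters of $\mathbb Z_w$. Given the supports of the $X_i$ and $Y_j$, $\hat c(\chi)$ is a bilinear form in the random signs with coefficients of modulus $|E_{ij}|$. By Khintchine's inequality, applied twice, its fourth moment is $O(\|E\|_F^4)$. So $\E\|C\|^2\le(\sum_\chi\E|\hat c(\chi)|^4)^{1/2}=O(m)$. Second, $\E\|c\|^2=\|E\|_F^2=O(1)$.

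Third, let $y_i=\sum_jE_{ij}Y_j$, so that $c=\sum_iX_i*y_i$. The diagonal case of Lemma~\ref{lem:conc}(a) gives
\[
\E_X\|c\|_\infty^2\lesssim\max_i\|y_i\|_\infty^2+\frac1w\sum_i\|y_i\|^2,\qquad
\E\max_i\|y_i\|_\infty^2\lesssim\|E\|_\infty^2+\frac{\|E\|_F^2}w .
\]
Since $\E\sum_i\|y_i\|^2=\|E\|_F^2$, \eqref{eq:E} yields $\E\|c\|_\infty^2\lesssim1/m$. Thus \eqref{eq:three} is $\tO(1/m)$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{Reconstruction and the main theorem}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
By the min-max principle, each step in the sequence $M$, $\Phi M$, $\Phi M\Psi^T$, $\hH$ increases $\sigma_{r+1}$ by at most $\lambda$. This proves the first claim.

Put $N=\Phi M$ and $G=W\Sigma^{-1}Z^T$. Since $\Psi$ is a $\lambda$-embedding for $N^T$, every matrix $P$ satisfies
\begin{equation}\label{eq:PN}
\|PN\|\le\|P\hH\|+2\lambda\|P\| .
\end{equation}
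We have $G\hH=WW^T$ and $\|G\|\le1/\lambda$, so $\|GN\|\le3$. Next,
\[
I-\hH G=(I-ZZ^T)-(\hH-Z\Sigma W^T)G,\qquad (I-\hH G)\hH=(\hH-Z\Sigma W^T)(I-WW^T).
\]
These have norms at most $4$ and $\theta$. By \eqref{eq:PN}, $\|(I-\hH G)N\|\le\theta+8\lambda$.

The inequality $\|Mx\|\le\|Nx\|+\lambda\|x\|$ compares the support functions of two compact convex sets. It shows that for each unit $y$ we can write $M^Ty=N^Tz+e$ with $\|z\|\le1$ and $\|e\|\le\lambda$. Since $e=[M^T,\ N^T]\binom{y}{-z}$, we have $\|\Psi e\|\le3\lambda$. Hence $y^TM\Psi^T=z^T\hH+f^T$ with $\|f\|\le4\lambda$. It follows that
\[
y^T(M-M\Psi^TGN)=z^T(I-\hH G)N+e^T-f^TGN
\]
has norm at most $(\theta+8\lambda)+\lambda+12\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The resources were bounded in Section~\ref{sec:cost}. The case $K\ge n$ is immediate from Lemma~\ref{lem:tools}(c), so assume $K<n$. We intersect a fixed number of events of good probability with the event of Lemma~\ref{lem:tools}(c). For small $\gamma$ the total failure probability is below $1/10$.

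Condition on $L$ and assume the conclusions of Lemma~\ref{lem:init}. If $R=0$, the output is $M_r$. Otherwise $\Delta>0$, and we put $\mu=100\Delta/\sqrt r$. We have $\Delta\le\|R\|_F+\|L-L_r\|_F$ and $\|L-L_r\|_F\le\|R\|_F+\Delta$, so
\[
10^{-4}\eps\Delta\le\lambda\le\eps\Delta/40 .
\]
The factors hidden in our lemmas do not depend on $C_\star$. We may thus choose $C_\star$ so that each quantity bounded below by $\tO(\Delta/\sqrt K)$ is at most $\min\{\mu/2,\lambda/40\}$.

{\em Rows.} Since $\mu^2k\lesssim\Delta^2$ and $\sum a_i\lesssim\Delta^2$, row $i$ of $[\mu U,\ R]$ has squared norm $\tO(\Delta^2/K)\,\alpha_i$. The scores $\alpha_i$ are independent of $u$ and of the bucket tables. By Lemma~\ref{lem:sample}, $S$ is an $\tO(\Delta/\sqrt K)$-embedding for this matrix. By Lemma~\ref{lem:correct}, $\Phi$ is a $\lambda$-embedding for $M$, and $\|\Phi R\|\le2\|SR\|\le3\mu$. If $d\le K$, then $\Psi=I$ and $\hH=\Phi M$, and we skip the next two paragraphs.

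{\em Columns.} With probability at least $1-\gamma$, all $u_i,v_j$ exceed $\gamma/(2n)$. Also $\E[u_i^{-1};u_i>\gamma/(2n)]=\ln(2n/\gamma)$. By Markov's inequality, with good probability,
\[
\|D_uR\|_F\lesssim\Delta,\qquad\|D_uRD_v\|_F\lesssim\Delta .
\]
The matrix $S$ equals $D_1$ times the rows $\cI$ of $D_u$, and $\|D_1\|\le1$. So row $j$ of $R'=[R^T,\ (\Phi R)^T]$ has squared norm at most $5\|D_uRe_j\|^2\le5b_j$. Moreover $\|R'\|\le4\mu$. Thus row $j$ of $[4\mu V,\ R']$ has squared norm $\tO(\Delta^2/K)\,\beta_j$. This matrix and the scores $\beta_j$ are independent of $v$. Since $[M^T,\ (\Phi M)^T]$ has the form $VA+R'$, Lemmas~\ref{lem:sample} and~\ref{lem:correct} show that $\Psi$ is a $\lambda$-embedding for it.

{\em The core.} By Chebyshev's inequality, $|\cI|,|\cJ|\le2K$ with good probability. The matrix $D_uRD_v$ and the sets $\cI,\cJ$ are independent of the randomness in Lemma~\ref{lem:recover}. Both corrections have norm at most $2$, and $D_1,D_2$ are contractions. Hence
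\[
\|\hH-\Phi M\Psi^T\|\le4\|\widehat A-(D_uRD_v)_{\cI\cJ}\|\lesssim\Delta/\sqrt K,
\]
which is at most $\lambda$.

{\em The error.} Let $\hat\sigma=\sigma_{r+1}(\hH)$. Step 7 gives $Z^T\hH=\Sigma W^T$ and $\theta\le(1+\eps/4)\hat\sigma+\lambda$. Each diagonal entry of $\Sigma$ is at least $\max\{\lambda,\frac{\sqrt3}2\hat\sigma\}$, and so at least $\theta/3$. By Lemma~\ref{lem:lift},
\[
\|M-\hM\|\le(1+\eps/4)(\sigma_{r+1}(M)+3\lambda)+22\lambda\le\sigma_{r+1}(M)+\eps\Delta/4+26\lambda\le\sigma_{r+1}(M)+\eps\Delta.\qedhere
\]
\end{proof}

\section{Proofs of section~\ref{sec:lower}}\label{app:lower}

Let the algorithm use $s$ bits. For each input distribution below, we fix its random bits so that it succeeds with probability at least $2/3$ over the input. Take first a random $n\times r$ sign matrix padded with zeros. Here \eqref{eq:goal} demands exact recovery, so
\begin{equation}\label{eq:nr}
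s\ge nr-1\ge nr/2 .
\end{equation}

For the other terms we reduce to rank one. Let $M_0$ have at most $n/2$ rows, at most $d/2$ columns, and entries in $[-1,1]$. Round its entries to multiples of $n^{-10}$, obtaining $M_0'$, and run the algorithm on $\diag(n^{20}I_{r-1},M_0',0)$. A successful output has error at most $\beta=\sigma_2(M_0')+\eps\|M_0'\|_F\le2n$. Let $P_{ab}$, $a,b\in\{1,2\}$, be its blocks. Then $\sigma_{\min}(P_{11})\ge n^{20}-\beta$ and $\|P_{12}\|,\|P_{21}\|\le\beta$. So $\hM_0=P_{22}-P_{21}P_{11}^{-1}P_{12}$ (simply $P_{22}$ if $r=1$) has rank at most one, and
\begin{equation}\label{eq:rankone}
\|M_0-\hM_0\|\le\sigma_2(M_0)+\eps\|M_0\|_F+1/n .
\end{equation}

\subsection{Several passes}

\begin{proof}[Proof of Lemma~\ref{lem:subspace}]
Put $J=I(X;\Pi\mid A)$. Under the law $\mathsf P$, draw $(A,\Pi)$, and then draw $X_1,\dots,X_k$ independently from the law of $X$ given $(A,\Pi)$. Under $\mathsf Q$, draw them instead from the law of $X$ given $A$. Let $\mathsf Q'$ be $\mathsf Q$ with $\Pi$ replaced by an independent copy. Then
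\[
D(\mathsf P\|\mathsf Q)=kJ,\qquad D(\mathsf P\|\mathsf Q')=I(A;\Pi)+kJ\le h+kJ .
\]

For $1\le i<k$, let $t_i$ be the squared sine of the angle between $X_{i+1}$ and $\mathrm{span}(X_1,\dots,X_i)$. Under $\mathsf Q$, given $X_1,\dots,X_i$, the range of $A$ is uniform among the $m$-dimensional subspaces containing these vectors. So $t_i\sim\mathrm{Beta}(\frac{m-i}2,\frac i2)$. The length of $X_{i+1}$ is independent of $t_i$, and the directions of its two components are independent and uniform. For independent standard Gaussian vectors the description is the same, except that $t_i\sim\mathrm{Beta}(\frac{N-i}2,\frac i2)$. Thus the density of $(X_1,\dots,X_k)$ under $\mathsf Q$, relative to the Gaussian product measure, is
\[
f=\prod_{i<k}\frac{\mathrm B(\frac{N-i}2,\frac i2)}{\mathrm B(\frac{m-i}2,\frac i2)}\,t_i^{(m-N)/2}\le e^{2Ng/m},\qquad\text{where } g=-\frac m4\sum_{i<k}\ln t_i .
\]
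Under $\mathsf Q$ the $t_i$ are independent. Since $i\le m/4$,
\[
\E_{\mathsf Q}\,t_i^{-m/4}=\prod_{j=1}^{m/4}\frac{m/2-j}{(m-i)/2-j}\le(1+4i/m)^{m/4}\le e^i .
\]
The Donsker--Varadhan inequality gives $\E_{\mathsf P}g\le D(\mathsf P\|\mathsf Q)+\ln\E_{\mathsf Q}e^g\le kJ+k^2/2$.

The vector $X$ is standard Gaussian, and relative entropy with respect to a product measure is superadditive. So $kI(X;\Pi)$ is at most the relative entropy of $(X_1,\dots,X_k)$ given $\Pi$, under $\mathsf P$, with respect to the Gaussian product measure. Changing the reference measure by $f$ and using data processing,
\[
kI(X;\Pi)\le D(\mathsf P\|\mathsf Q')+\E_{\mathsf P}\ln f\le h+kJ+\frac{2N}m\Bigl(kJ+\frac{k^2}2\Bigr).
\]
Divide by $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, general $p$]
Let $C_0\ge3$ be the absolute constant in \eqref{eq:noise} below. Put $N=\lfloor\min\{n/2,\eps^{-2}\}\rfloor$. Let $m$ be the largest multiple of $4$ not exceeding $\min\{d/4,N/(200C_0)^2\}$, and put $\rho=100C_0\sqrt{m/N}\le\frac12$. We may assume $m\ge64C_1^p$, for a constant $C_1\ge1$ fixed later. Otherwise $\min\{d,\eps^{-2}\}=O(C_1^p)$, and \eqref{eq:nr} suffices.

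{\em The instance.} Draw $X,Y\in\R^N$ as in Lemma~\ref{lem:sdpi}, and let $x,y$ be their normalizations. Draw independent uniform unit vectors $a,b\in\R^m$. Given these, draw $A,B\in\R^{N\times m}$ with orthonormal columns, independently and uniformly subject to $Aa=x$ and $Bb=y$. Then $A$, $a$ and $\|X\|$ are independent, and $(A,X)$ is as in Lemma~\ref{lem:subspace}. The same holds for $B,b,Y$.

The stream lists $M_0=[A,\ B]$ column by column. Let $\Pi=(\Pi_1,\dots,\Pi_{2p})$ be the memory states after each half of each pass. Its entropy is at most $h=2ps$. Each odd message is a function of $A$ and the earlier messages. Each even message is a function of $B$ and the earlier messages.

{\em The output reveals $a$ or $b$.} Write $A=xa^T+A'$ and $B=yb^T+B'$, so that
\[
A^TB=\langle x,y\rangle ab^T+ax^TB'+A'^TB .
\]
Given $X,Y,B$, the range of $A'$ is distributed as the range of a Gaussian matrix $G$ with $m-1$ columns in $x^\perp$. The standard bounds on Gaussian singular values \cite{Ver} give $\|A'^TB\|\le\|G^TB\|/\sigma_{\min}(G)=O(\sqrt{m/N})$ with probability $0.999$. The same argument bounds $\|x^TB'\|$. Also $\langle x,y\rangle=\rho+O(N^{-1/2})$ with probability $0.999$. The constants do not depend on $\rho$. So with probability $0.99$,
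\begin{equation}\label{eq:noise}
\|A^TB-\rho ab^T\|\le C_0\sqrt{m/N}=\rho/100 .
\end{equation}
Then $\sigma_2(M_0)^2\le1+\rho/100$. Also $\eps\|M_0\|_F+1/n\le3\sqrt{m/N}\le\rho/100$. So \eqref{eq:rankone} implies $\|M_0-\hM_0\|^2\le1+\rho/25$.

Let $\hat a,\hat b$ be unit vectors parallel to the two halves of the right factor of $\hM_0$, chosen arbitrarily for a zero half. They are functions of $\Pi$. Suppose $\langle\hat a,a\rangle^2$ and $\langle\hat b,b\rangle^2$ are both at most $\frac12$. Let $a',b'$ be the normalized projections of $a,b$ onto $\hat a^\perp,\hat b^\perp$. The unit vector $z=(a',b')/\sqrt2$ has $\hM_0z=0$ and
\[
\|M_0z\|^2=1+a'^TA^TBb'\ge1+\rho/2-\rho/100,
\]
a contradiction. Hence one of the two squared correlations exceeds $\frac12$ with probability at least $\frac14$. For a guess independent of the hidden vector, that probability is at most $2e^{-m/4}$. By data processing, $I(a;\Pi)$ or $I(b;\Pi)$ is at least $\frac14\ln(e^{m/4}/2)-\ln2\ge m/16-1$.

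Define $J_t=I(X;\Pi_{\le t}\mid A)+I(Y;\Pi_{\le t}\mid B)$. The vector $a$ is independent of $A$ and determined by $(A,X)$, and likewise for $b$. Therefore
\begin{equation}\label{eq:Jlow}
J_{2p}\ge m/16-1\ge3m/64 .
\end{equation}

{\em Information grows slowly.} Conditioning on $\Pi_{<l}$ multiplies the joint law by a function of $A$ and a function of $B$. So $A-X-Y-B$ remains a Markov chain, and Lemma~\ref{lem:sdpi} applies. For odd $l$ we have $I(X;\Pi_l\mid A,\Pi_{<l})=0$. For even $l$,
\[
I(X;\Pi_l\mid A,\Pi_{<l})\le I(X,A;\Pi_l\mid\Pi_{<l})=I(X;\Pi_l\mid\Pi_{<l}).
\]
Together with the symmetric statements, this shows that $J_t$ is at most the left side in Lemma~\ref{lem:sdpi}.

On the right side, the odd sum is at most $I(X;\Pi_{\le t'})$, where $t'$ is the last odd index not exceeding $t$. Moreover $I(X;\Pi_{\le t'}\mid A)=I(X;\Pi_{<t'}\mid A)\le I(X;\Pi_{<t}\mid A)$. The even sum is symmetric. Lemma~\ref{lem:subspace} now gives
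\[
J_t\le\rho^2\Bigl(\frac{2h}k+\frac{3N}m(J_{t-1}+2k)\Bigr).
\]
Since $J_0=0$ and $\rho^2N/m$ is a constant, $J_{2p}\le C_1^p\bigl(k+mh/(Nk)\bigr)$ for a constant $C_1$. Take $k=\lfloor m/(64C_1^p)\rfloor\ge1$. Comparison with \eqref{eq:Jlow} gives
\[
2ps=h\ge\frac{Nk}{32C_1^p}\ge\frac{Nm}{4096\,C_1^{2p}} .
\]
As $Nm=\Omega(\min\{n,\eps^{-2}\}\min\{d,\eps^{-2}\})$, this and \eqref{eq:nr} prove $s\ge c^p\cS$.
\end{proof}

\subsection{One pass}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, $p=1$]
Let $t$ be a large integer constant and $\eta>0$ a small constant. Put $N=\lfloor n/2\rfloor$ and $k=\lfloor\min\{d/(2t),(200\eps)^{-2}\}\rfloor$, so that $kt\le N$. By \eqref{eq:nr} we may assume $k\ge1$, and it suffices to prove $s=\Omega(Nk)$.

{\em The instance.} Alice holds a uniform $G\in\{\pm1\}^{N\times k}$. Give the cells of $G$ independent uniform labels in $[0,1]$, and let $\Omega$ consist of the cells with label at most $1-\eta$. Bob holds a uniform $j^*\le k$ and knows $G$ on the cells of $\Omega$ outside column $j^*$.

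The matrix $M_0$ has positions $(i,(j,l))$ with $i\le N$, $j\le k$, $l\le t$. Independent fair coins $\xi$ assign each position to Alice or Bob. Alice writes $G_{ij}$ in her positions. Bob writes $-G_{ij}$ in his if he knows $G_{ij}$, and $0$ otherwise. The stream lists Alice's entries first. Let $\Pi$ be the memory state after them.

{\em Bob learns a column.} Averaging over $\xi$,
\[
\E_\xi M_0=P+\tfrac12G'\otimes\mathbf 1_t^T,\qquad P=\tfrac12(Ge_{j^*})(e_{j^*}\otimes\mathbf 1_t)^T,
\]
where $G'$ is $G$ restricted to the cells outside both $\Omega$ and column $j^*$. Put $\theta=\|P\|=\frac12\sqrt{Nt}$. Apply Lemma~\ref{lem:latala} to $G'$, and conditionally to $M_0-\E_\xi M_0$. This gives $\E\|M_0-P\|=O(\eta^{1/4}+t^{-1/2})\theta$. Choose $t,\eta$ so that $\|M_0-P\|\le\theta/100$ with probability $0.99$.

Both $\eps\|M_0\|_F\le2\eps\sqrt k\,\theta$ and $1/n$ are at most $\theta/100$. So on this event \eqref{eq:rankone} implies $\|\hM_0-P\|\le\theta/25$. Then $\frac2t\hM_0(e_{j^*}\otimes\mathbf 1_t)$ is within distance $\sqrt N/25$ of $Ge_{j^*}$, and at most $N/625$ of its signs are wrong. For a cell $e$, let $\delta_e$ be the probability that Bob's sign for $e$ is wrong, given that $j^*$ is the column of $e$. The average of $\delta_e$ is at most $\frac13+\frac1{100}+\frac1{625}<0.35$.

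{\em The information cost.} Measure information in bits, and put
\[
\iota_e=I\bigl(G_e;\Pi\mid G_{\Omega\setminus\{e\}},\ \Omega\setminus\{e\},\ \xi\bigr).
\]
Fano's inequality gives $\iota_e\ge1-h_2(\delta_e)$, where $h_2$ is the binary entropy. By concavity, $\sum_e\iota_e\ge(1-h_2(0.35))Nk$.

Now expand $I(G;\Pi\mid\xi)\le s$ by the chain rule, in the order of the labels. With probability $\eta$, independently of the other labels, the label of $e$ exceeds $1-\eta$. Then all of $\Omega\setminus\{e\}$ precedes $e$. Since the entries of $G$ are independent, conditioning on more of them can only increase the information that $\Pi$ carries about $G_e$. Thus $s\ge\eta\sum_e\iota_e=\Omega(Nk)$.
\end{proof}

\end{document}
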